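\documentclass[10pt]{amsart}
\usepackage{amsmath}
\title[A two-point relation for characteristic numbers]{A Two-Point Relation for the Characteristic Numbers\\ of Rational Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\pp}{{\mathbf P^2}}
\newcommand{\pl}{{\mathbf P^1}}
\newcommand{\hd}{\check h}
\newcommand{\calN}{\mathcal N}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ernstr\"om and Kennedy that the characteristic numbers of nodal and one-cuspidal rational plane curves, for points, lines and flags, can be computed recursively. All the recursions, including one for Kontsevich's numbers, come from the zeros and poles of the form $dx_1\,dx_2/(x_1-x_2)^2$.
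\end{abstract}
\maketitle

\section{Introduction}

Kontsevich's recursion \cite{KM} counts the rational plane curves of degree $d$ through $3d-1$ points, starting from the fact that two points span one line. Ernstr\"om and Kennedy extended it to tangencies and cusps. Fix $a$ points, $b$ lines and $c$ flags in general position, a flag being a line with a point on it. Consider the irreducible rational curves of degree $d$ which contain the points, touch the lines, and touch the line of each flag at its point. Put
\begin{align*}
N_d(a,b,c)&=\text{the number of these curves, for } a+b+2c=3d-1;\\
C_d(a,b,c;h^m)&=\text{the number having one cusp, on a given general linear subspace}\\
&\qquad\text{of codimension } m\in\{0,1,2\},\text{ for } a+b+2c=3d-2-m.
\end{align*}
Their main theorem \cite[Theorem 7.2]{EK} says that these numbers, along with certain auxiliary numbers $E_d$, are computed by a recursive algorithm. They derive it from four-point identities, which they find by analyzing the boundary of a space of stable lifts.

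We prove the theorem with two points instead of four. The form $dx_1\,dx_2/(x_1-x_2)^2$ does not depend on the coordinate on $\pl$, so it is defined on any family of rational curves. It has a double pole where the two points meet, and a simple zero where a node separates them. This gives one identity among generating functions. Three cases of it compute the $N_d$, and three more compute the $C_d$. The only moduli spaces needed are the stack of unpointed stable maps and its universal curve.

In \S2 we find the zeros of this form and of the differential of the universal map. In \S3 we express the characteristic numbers as integrals. The basic identity is in \S4 and the algorithm is in \S5. Section 6 is not needed for the algorithm. It deduces the four-point identities of \cite{EK} by differentiation and shows that they too determine the numbers, so that the theorem is also recovered in its original wording.

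The simplest earlier treatment known to us is that of Graber, Kock and Pandharipande \cite{GKP} for the $N_d$, completed by Kock \cite{Koc03} for the $C_d$. It develops modified psi classes and diagonal classes on the $n$-pointed spaces, proves a splitting lemma and a topological recursion for them, and takes Kontsevich's formula as a separate input. For cusps it adds two enriched potentials, each with an equation of its own. Here one relation replaces both the topological recursion and the WDVV equations, and one short splitting formula serves for nodal and cuspidal curves alike.

The individual ingredients have precedents. The divisor relation behind Proposition \ref{twopoint} is a form of the relation $\psi_1+\psi_2=D_{1|2}$, which Lee and Pandharipande \cite[Theorem 1]{LP} proved with test curves. It is close in spirit to the ruled surface calculations of \cite{CH} and \cite{Ran}. The class in Proposition \ref{critical} is in \cite{DH} and \cite{Koc03}. Tangency classes on the unpointed space, and their restriction to the boundary, are used in \cite{Pan} and \cite{Vak}. The dimension count in \S3 follows the method of \cite{FKM}. The correction for conditions met at a cusp appears in \cite{EK} and \cite{Koc03}, and the pairing that defines $Q^{ij}$ in \S5 is the deformed metric of \cite{DI} and \cite{Koc00}. Our equation 11 is equation (1) of \cite{GKP}, and the case $b=c=0$ of equation 22 amounts to a self-intersection formula recalled in \cite[\S2]{Ran}. Our contribution is to show that the two-point relation suffices for the whole theorem. None of these earlier results is assumed.

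\section{Stable maps and the two-point relation}

The ground field is algebraically closed of characteristic zero, and Chow groups have rational coefficients \cite{Vis}. For $d\ge1$ let $M=M_d$ be the stack of unpointed stable maps of genus $0$ and degree $d$ to $\pp$. Let $\pi\colon U=U_d\to M$ be its universal curve, which is the stack of one-pointed stable maps, and let $f\colon U\to\pp$ be the universal map. We use the following standard facts \cite{BM}, \cite{FP}.

The stacks $M$ and $U$ are smooth and proper, of dimensions $3d-1$ and $3d$. The smoothing parameters of the nodes of any fiber are part of a local coordinate system on $M$. In particular the locus $Z\subset U$ of nodes of fibers is smooth of codimension $2$. Ordering the two branches gives a double cover
$$
\tilde Z=\coprod_{\substack{d'+d''=d\\ d',d''\ge1}}U_{d'}\times_\pp U_{d''}\longrightarrow Z .
$$

Let $\iota\colon\tilde Z\to M$ be the natural map. Over $\tilde Z$ the chosen node cuts the universal curve into two families $U'$ and $U''$. Write $h$ for the class of a line and for its pullbacks, and $\omega$ for the class of the relative dualizing sheaf $\omega_\pi$. If $\alpha$ is a polynomial in $h$ and $\omega$, put $\kappa(\alpha)=\pi_*\alpha$. Let $\kappa'(\alpha)$ and $\kappa''(\alpha)$ be the pushforwards to $\tilde Z$ of $\alpha|_{U'}$ and $\alpha|_{U''}$, so that $\iota^*\kappa=\kappa'+\kappa''$.

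\begin{prop}\label{twopoint}
For all polynomials $\alpha,\beta$ in $h$ and $\omega$,
$$
2\kappa(\alpha\beta)+\kappa(\omega\alpha)\kappa(\beta)+\kappa(\alpha)\kappa(\omega\beta)
=\iota_*\bigl(\kappa'(\alpha)\kappa''(\beta)\bigr).
$$
\end{prop}

\begin{proof}
The form $B=dx_1\,dx_2/(x_1-x_2)^2$ is unchanged when one M\"obius transformation is applied to both variables. It therefore defines a rational section of $\omega_\pi\boxtimes\omega_\pi$ on $U\times_MU$. Over the smooth curves its divisor is $-2\Delta$, where $\Delta$ is the diagonal.

Near a curve with one node the universal curve is, \'etale locally on $M$, the closure of $xz=\epsilon$ in $\pl\times\pl$, where $\epsilon$ is the smoothing parameter. (Choose two local sections through each component and pull back from $\overline M_{0,4}$.) There
$$
B=\frac{dx_1\,dx_2}{(x_1-x_2)^2}=\frac{dz_1\,dz_2}{(z_1-z_2)^2}
=-\frac{\epsilon\,dx_1\,dz_2}{(x_1z_2-\epsilon)^2}.
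$$
So the order of $B$ along $\epsilon=0$ is $0$ where the two points lie on the same component, and $1$ where they lie on different components. Curves with more nodes occur in codimension $2$. Hence
$$
2[\Delta]+\omega_1+\omega_2=[U'\times_{\tilde Z}U'']
$$
on $U\times_MU$. Multiply by $\alpha$ from the first factor and $\beta$ from the second, and push forward to $M$.
\end{proof}

Let $K\subset U$ be the closure of the locus of critical points of $f$ on smooth fibers. It is empty for $d=1$.

\begin{prop}\label{critical}
$[K]+[Z]=\omega^2+3h\omega+3h^2$.
\end{prop}

\begin{proof}
The right side is $c_2(\omega_\pi\otimes f^*T_\pp)$, and the fiberwise differential $df$ is a section of this bundle. We find its zeros.

At a point of a smooth fiber, choose coordinates in which the point is $0$ and its image is $(1:0:0)$. The map is a triple of polynomials, and $df=0$ says that the linear coefficients of the last two vanish. So for $d\ge2$ the locus $K$ is irreducible of codimension $2$, and it occurs with multiplicity one.

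A general map with one node immerses both components, with transverse branches at the node. In the coordinates above $df=(xf_x-zf_z)\,dx/x$, where $f_x$ and $f_z$ are independent. So $Z$ occurs with multiplicity one.

Any other zero lies over a locus of codimension at least $2$ in $M$. The zeros in a fiber are finite in number unless a component is contracted, which requires at least three nodes. Thus the other zeros have codimension at least $3$ in $U$, and they form no component of the zero scheme.
\end{proof}

\section{Characteristic numbers}

Let $p\colon I\to\pp$ be the variety of flags, and let $\hd$ be the pullback of the class of a line in the dual plane. Then $A^*(I)$ is free over $A^*(\pp)$ on $1$ and $\hd$, with $\hd^2=h\hd-h^2$ and $p_*\hd=1$. At a point of $U\times_\pp I$, project $df$ to the normal direction of the line of the flag. This gives a section $\sigma$ of a line bundle of class $\omega+h+\hd$. For $\gamma\in A^*(I)$ put
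$$
\alpha(\gamma)=p_*\bigl(\gamma\cdot(\omega+h+\hd)\bigr)\in A^*(U).
$$
We have $\alpha(1)=1$, and the remaining basis elements give
$$
\begin{array}{c|ccccc}
i&1&2&3&4&5\\ \hline
T_i&h&h^2&\hd&\hd^2&h^2\hd\\
t_i=p_*T_i&0&0&1&h&h^2\\
\alpha_i=\alpha(T_i)&h&h^2&\omega+2h&h\omega+h^2&h^2\omega
\end{array}
$$
Note that $\alpha_i-t_i\omega$ is a polynomial in $h$, and that $\kappa(\alpha_1)=d$ and $\kappa(\alpha_3)=2d-2$.

The \emph{lift} of a nonconstant map $\pl\to\pp$ sends each point to the tangent flag of its branch. A point, line or flag condition asks that the lift meet a subvariety of $I$. This subvariety consists of the flags with that point (class $T_2$), of the flags with that line (class $T_4$), or of the one given flag (class $T_5$).

A general member of $M$ is the normalization of a nodal curve. A general member of $K$ is a general linear image of $(1:x^2:x^3:\dots:x^d)$, marked at $x=0$. For $d\ge3$ it is thus the normalization of a curve with one ordinary cusp and otherwise only nodes. For $d=2$ it is a double cover of a line.

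Two auxiliary kinds of numbers occur in \cite{EK}. Both count maps to $I$, together with a point of the source meeting each condition, with weight $1/|\mathrm{Aut}|$.
\begin{itemize}
\item For $C_2(a,b,c;h^m)$ the map is the lift of a double cover of a line, with the fiber of $p$ attached at the unmarked ramification point. The marked one plays the part of the cusp.
\item For $E_d(a,b,c;\delta)$ it is the lift of a rational curve of degree $d$, with a double cover of a fiber of $p$ attached. The cover is ramified at the point of attachment and at a point $\star$, which must map to a general Schubert variety of class $\delta$.
\end{itemize}
In \cite{EK} these counts are written as integrals of evaluation classes, which is equivalent by Kleiman's theorem \cite{Kle}. We use that theorem in the following form. Let a reduced Deligne--Mumford stack $S$ of finite type map to a homogeneous variety, and let $\Gamma$ be a general translate of a subvariety. The preimage of $\Gamma$ is empty if $\dim S<\operatorname{codim}\Gamma$, and it is a finite transverse intersection if $\dim S=\operatorname{codim}\Gamma$.

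Introduce variables $y=(y_1,\dots,y_5)$ and the monomials
$$
\mu=e^{dy_1+(2d-2)y_3}\,\frac{y_2^ay_4^by_5^c}{a!\,b!\,c!}.
$$
Summing over $d,a,b,c$, define
$$
\calN=\sum N_d(a,b,c)\mu,\qquad
\calC(\theta)=e^{-y_3}\sum C_d(a,b,c;\theta)\mu,\qquad
\calE(\delta)=e^{2y_3}\sum E_d(a,b,c;\delta)\mu .
$$
Here $C_1=0$, a count with the wrong number of conditions is zero, and $\calC$ is extended linearly to classes $\theta\in A^*(\pp)$ with power series coefficients. Identities are read one degree $d$ at a time. Subscripts on a series denote partial derivatives, as in $\calN_i=\partial_i\calN=\partial\calN/\partial y_i$, and an unadorned $\int$ is taken over $\pp$. Put
$$
\alpha_y=\sum y_i\alpha_i,\qquad \phi=\sum y_it_i=y_3+y_4h+y_5h^2,\qquad V=h\calN_1+\calN_2 .
$$
For a class $\beta$ given on every $U_d$, put
$$
\langle\beta\rangle=\sum_d\int_{U_d}\beta\cdot\pi^*e^{\kappa(\alpha_y)}.
$$

\begin{thm}\label{enum}
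\leavevmode
\begin{enumerate}
\item $\calN=\sum_d\int_{M_d}e^{\kappa(\alpha_y)}$. In particular $\calN_i=\langle\alpha_i\rangle$.
\item $\calC(e^\phi\theta)=\langle\theta\cdot[K]\rangle$.
\item $\calE(\delta)=\frac12\int e^{2\phi}\,V\,p_*\delta$.
\end{enumerate}
\end{thm}

\begin{proof}
The exponentials in $y_1$ and $y_3$ agree on the two sides of each formula, so we compare coefficients in $y_2,y_4,y_5$.

Let $X$ be either $M$, or the preimage in $K$ of a linear subspace of class $\theta=h^m$. Since $K\to\pp$ is $PGL_3$-equivariant, the latter is reduced and has class $\theta\cdot[K]$. Let $X^\circ\subset X$ be a smooth dense open substack consisting of general members as described above. Let $\Gamma_1,\dots,\Gamma_n\subset I$ be general conditions with $a+b+2c=\dim X$. Their product $\Gamma\subset I^n$ has codimension $n+\dim X$.

Pull $U\times_\pp I\to M$ back to $X$, and form its $n$-fold fiber power over $X$. This carries $n$ copies of $\sigma$. The product of their Chern classes is represented by a cycle $\zeta$ of dimension $n+\dim X$, supported on their common zeros. By the projection formula,
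\begin{equation}\label{integral}
\int_X\prod_r\kappa\bigl(\alpha[\Gamma_r]\bigr)=\int_\zeta[\Gamma].
\end{equation}
For \emph{every} stable map, the zeros of $\sigma$ have one-dimensional image in $I$. Indeed, this image consists of the lifts of the nonconstant components and finitely many fibers of $p$. So the common zeros over $X\setminus X^\circ$ have an image in $I^n$ of dimension less than $n+\dim X$, and $\Gamma$ misses it.

For a member of $X^\circ$, the zero scheme of $\sigma$ is the reduced union of the lift and one fiber of $p$ for each critical point, because $df$ has only simple zeros. Over $X^\circ$ the cycle $\zeta$ is the fiber power of this family of reduced curves. By Kleiman's theorem, (\ref{integral}) is therefore the weighted number of members of $X^\circ$ equipped with a zero of $\sigma$ on each $\Gamma_r$. These solutions are finite in number, and they avoid any given locus of smaller dimension.

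If a map is birational onto a curve of degree at least $2$, then its lift is birational onto its images in $\pp$, in $I$ and, by biduality, in the dual plane. Only finitely many points of the lift share one of these images with another point, and the solutions avoid such points. Hence the lift meets each condition at most once. For $X=M$ the count is thus $N_d(a,b,c)$, the case of lines being evident. This proves (1).

For $X\subset K$, sort the solutions by the set of conditions which are met on the fiber at the marked critical point. This fiber meets a line or flag condition, and then in one point, exactly when the cusp lies in $p(\Gamma_r)$, a subspace of class $t_4$ or $t_5$. If it met a point condition it would lie wholly within it, which finiteness excludes; this agrees with $t_2=0$. So each condition met on the fiber multiplies $\theta$ by its class $t_i$, and the remaining conditions are those counted by $C_d$. Summing over all such sets multiplies $\theta$ by $e^\phi$. This proves (2).

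A map counted by $E_d$ is determined by the point of attachment $x\in U$ and the flag at $\star$. Its covering involution gives the weight $\frac12$. By finiteness the condition at $\star$ must fix that flag. This happens when $p_*\delta\ne0$, and the condition then confines $f(x)$ to a subspace of class $p_*\delta$. Conditions met on the double cover behave as in (2), but each is met at two points, so they give the factor $e^{2\phi}$. Finally, curves with a point $x$ over a subspace of class $\theta=1$, $h$, $h^2$ contribute $0$, $\calN_1$, $\calN_2$ respectively, that is, $\int\theta V$. This proves (3).
\end{proof}

\section{Quantum potentials}

Put $W=e^\phi V$. This series accounts for the part of a curve on one side of a node.

\begin{prop}\label{split}
For $\theta\in A^*(\pp)$ and two sets of variables $y'$, $y''$,
$$
\sum_d\int_{\tilde Z}\theta\,e^{\kappa'(\alpha_{y'})+\kappa''(\alpha_{y''})}=\int\theta\,W(y')\,W(y'').
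$$
\end{prop}

\begin{proof}
The restriction of $\omega_\pi$ to $U'$ is the relative dualizing sheaf of $U'$ twisted by the chosen node. Since $\alpha_i-t_i\omega$ is a polynomial in $h$, it follows that
$$
\kappa'(\alpha_y)=\kappa(\alpha_y)+\phi,
$$
where the first term on the right is pulled back from $M_{d'}$. (Forgetting the node may contract a component on which $f$ is constant. Such a component meets the rest of its side in two points, so $h$ and the dualizing sheaf are both pulled back under the contraction.) The same holds for $U''$.

The maps $f\colon U_d\to\pp$ are flat, by equivariance. So an integral over $U_{d'}\times_\pp U_{d''}$ may be computed by pushing each factor forward to $\pp$. It remains to see that $\sum_df_*\pi^*e^{\kappa(\alpha_y)}=V$. This holds because both sides pair with $1$, $h$, $h^2$ to give $0$, $\calN_1$, $\calN_2$.
\end{proof}

\begin{thm}\label{basic}
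For $1\le i,j\le5$ and $\theta\in A^*(\pp)$,
\begin{gather}
2\langle\alpha_i\alpha_j\rangle+\partial_j\langle\omega\alpha_i\rangle+\partial_i\langle\omega\alpha_j\rangle=\int W_iW_j,\label{master}\\
\langle\theta(\omega^2+3h\omega+3h^2)\rangle=\calC(e^\phi\theta)+\frac12\int\theta W^2.\label{cusp}
\end{gather}
\end{thm}

\begin{proof}
Apply Proposition \ref{twopoint} to $\alpha_i$ and $\alpha_j$, multiply by $e^{\kappa(\alpha_y)}$, integrate, and sum over $d$. To evaluate the right side, differentiate Proposition \ref{split} in $y'_i$ and $y''_j$ and set $y'=y''=y$. This gives (\ref{master}). Proposition \ref{split} also gives $2\langle\theta\cdot[Z]\rangle=\int\theta W^2$. So (\ref{cusp}) follows from Proposition \ref{critical} and Theorem \ref{enum}(2).
\end{proof}

\section{Recursive formulas for characteristic numbers}

Let $Q^{ij}_d(a,b,c)$ be the coefficient of $\mu$ in
$$
Q^{ij}=\int e^{2\phi}V_iV_j
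=e^{2y_3}\Bigl(\calN_{1i}\calN_{1j}+2y_4(\calN_{1i}\calN_{2j}+\calN_{2i}\calN_{1j})+2(y_4^2+y_5)\calN_{2i}\calN_{2j}\Bigr).
$$
It involves only the numbers $N_{d'}$ with $d'<d$. In the next statement each equation is labelled by the pair $ij$ from which it comes, and $Q^{ij}_d$ stands for $Q^{ij}_d(a,b,c)$.

\begin{prop}\label{six}
For all $d\ge1$ and $a,b,c\ge0$,
\begin{align*}
2d\,N_d(a,b+1,c)&=2(d-1)N_d(a+1,b,c)+Q^{11}_d,\tag{11}\\
d\,N_d(a,b,c+1)&=N_d(a+2,b,c)-N_d(a+1,b+1,c)+Q^{12}_d,\tag{12}\\
2N_d(a+1,b,c+1)&=Q^{22}_d,\tag{22}\\[4pt]
C_d(a,b,c;h^2)&=\tfrac1d\bigl\{N_d(a+1,b,c+1)-N_d(a,b+1,c+1)+Q^{15}_d\bigr\},\tag{15}\\
C_d(a,b,c;h)&=\tfrac1d\bigl\{2(d-1)N_d(a,b,c+1)+N_d(a+1,b+1,c)\tag{14}\\
&\qquad-N_d(a,b+2,c)+Q^{14}_d\bigr\}-b\,C_d(a,b-1,c;h^2),\\
C_d(a,b,c;1)&=\tfrac1d\bigl\{4(d-1)N_d(a+1,b,c)-d\,N_d(a,b+1,c)+Q^{13}_d\bigr\}\tag{13}\\
&\qquad-b\,C_d(a,b-1,c;h)-\tbinom b2C_d(a,b-2,c;h^2)\\
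&\qquad-c\,C_d(a,b,c-1;h^2).
\end{align*}
\end{prop}

\begin{proof}
From the table, $\langle\omega\alpha_1\rangle=\calN_4-\calN_2$ and $\langle\omega\alpha_2\rangle=\calN_5$. Also $W_j-t_jW=e^\phi V_j$, and $t_1=t_2=0$. So the cases $11$, $12$, $22$ of (\ref{master}) read
$$
2\calN_2+2\calN_{14}-2\calN_{12}=Q^{11},\qquad
\calN_{24}-\calN_{22}+\calN_{15}=Q^{12},\qquad
2\calN_{25}=Q^{22}.
$$
For $j=3,4,5$ put $\rho_j=t_j(\omega^2+3h\omega+3h^2)-\omega\alpha_j$. Take $i=1$ in (\ref{master}), and eliminate $\langle\omega\alpha_j\rangle$ by means of (\ref{cusp}) with $\theta=t_j$. The result is
$$
\partial_1\calC(e^\phi t_j)=\partial_1\langle\rho_j\rangle-2\langle h\alpha_j\rangle+\calN_{2j}-\calN_{4j}+Q^{1j}.
$$
The brackets here are derivatives of $\calN$, because
$$
(\rho_3,\rho_4,\rho_5)=(\alpha_4+2\alpha_2,\ 2\alpha_5,\ 0),\qquad
(h\alpha_3,h\alpha_4,h\alpha_5)=(\alpha_4+\alpha_2,\ \alpha_5,\ 0).
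$$
Now compare coefficients of $\mu$, using $\partial_1\mu=d\mu$, $\partial_3\mu=(2d-2)\mu$ and $e^\phi=e^{y_3}\bigl(1+y_4h+(\frac12y_4^2+y_5)h^2\bigr)$.
\end{proof}

\begin{thm}\label{main}
All the numbers $N_d(a,b,c)$, $C_d(a,b,c;1)$, $C_d(a,b,c;h)$, $C_d(a,b,c;h^2)$, $E_d(a,b,c;\hd)$, $E_d(a,b,c;\hd^2)$ and $E_d(a,b,c;h^2\hd)$ can be computed recursively from the single value $N_1(2,0,0)=1$.
\end{thm}

\begin{proof}
Suppose that the numbers of degree less than $d$ are known, and hence all the $Q^{ij}_d$. Eliminating $N_d(a+2,b+1,c)$ and $N_d(a+1,b,c+1)$ from equations 11, 12 and 22 gives
$$
N_d(a+3,b,c)=\tfrac12Q^{11}_d(a+2,b,c)-d\,Q^{12}_d(a+1,b,c)+\tfrac{d^2}2Q^{22}_d(a,b,c).
$$
For $d\ge2$ this computes $N_d(3d-1,0,0)$, which for $d=1$ is the initial value. Equations 11 and 12 then compute every $N_d(a,b,c)$, by induction on $b+2c$. Equations 15, 14 and 13, in that order, compute the $C_d$. Theorem \ref{enum}(3) expresses the $E_d$ through the $N_d$.
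\end{proof}

Table 5.1 shows the first values. Its last four columns agree with \cite{EK}.

\begin{center}\small
\begin{tabular}{|c|ccc|ccc|cccc|}\hline
$d$&$Q^{11}_d$&$Q^{12}_d$&$Q^{22}_d$&$Q^{15}_d$&$Q^{14}_d$&$Q^{13}_d$&$N_d$&$C_d(h^2)$&$C_d(h)$&$C_d(1)$\\ \hline
2&6&3&2&1&0&0&1&0&0&0\\
3&168&54&20&24&60&84&12&2&12&24\\
4&13752&3276&856&1396&5904&10512&620&102&864&2304\\ \hline
\end{tabular}

\smallskip
{\bf Table 5.1} Values for $b=c=0$, with $a$ determined by the dimension.
\end{center}

\section{The four-point identities}

Put $E=\frac12e^{2\phi}V$, so that $\calE(\delta)=\int E\,p_*\delta$. Let $\calN_{(ij)}=\langle\alpha(T_iT_j)\rangle$ be the derivative of $\calN$ in the direction $T_iT_j$. The series considered in \cite[\S6]{EK} is
$$
\calG(ij\mid kl)=\sum_{s=0}^5\bigl\{\calN_{kls}\mathcal P_{ij,5-s}+\calC_{kl}(T_s)\mathcal F_{ij,5-s}+\calN_{kls}\calE_{ij}(T_{5-s})\bigr\}+(ij\leftrightarrow kl).
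$$
Here $T_0=1$, $\mathcal P=\frac16\int_I(\sum y_sT_s)^3$ and $\mathcal F=\int e^\phi$, and only $\mathcal P$ depends on $y_0$. The bases $T_s$ and $T_{5-s}$ are dual, and the second and third terms vanish for $s>2$. Therefore
$$
\calG(ij\mid kl)=\partial_k\partial_l\calN_{(ij)}+\calC_{kl}(e^\phi t_it_j)+\int V_{kl}E_{ij}+(ij\leftrightarrow kl),
$$
where the derivatives in $\calC_{kl}$ do not act on its argument. The next statement is \cite[Theorem 6.6]{EK}.

\begin{cor}\label{four}
$\calG(ij\mid kl)=\calG(il\mid jk)$ for all $i,j,k,l\in\{1,\dots,5\}$.
\end{cor}

\begin{proof}
We have $\alpha_i\alpha_j=\alpha(T_iT_j)+t_it_j(\omega^2+3h\omega+3h^2)$. Both sides are bilinear over $A^*(\pp)$ in $T_i$ and $T_j$, so it suffices to check this for $1$ and $\hd$, where it follows from the table. Also $W_iW_j-t_it_jW^2=V_iE_j+V_jE_i$. Thus Theorem \ref{basic} gives
$$
R^{ij}:=2\calN_{(ij)}+2\calC(e^\phi t_it_j)-\int(V_iE_j+V_jE_i)
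=-\partial_j\langle\omega\alpha_i\rangle-\partial_i\langle\omega\alpha_j\rangle .
$$
The last expression shows that $\partial_k\partial_lR^{ij}+\partial_i\partial_jR^{kl}$ is symmetric in all four indices.

Now expand the same sum by Leibniz's rule, using the definition of $R^{ij}$. The terms in which $\calC$ is differentiated at most once have a symmetric sum. In the integral the four derivatives are shared between $V$ and $E$. Each division into one and three occurs once. Each division into two and two occurs twice, except that $V_{ij}E_{kl}$ and $V_{kl}E_{ij}$ are absent. So the sum differs from $2\calG(ij\mid kl)$ by a symmetric expression.
\end{proof}

An algorithm can also be based on these identities alone. The idea of passing to degree $d+1$ is taken from the explicit algorithm in \cite[\S7]{EK}.

\begin{prop}\label{determine}
The identities of Corollary \ref{four}, with the numbers of degree $1$, determine all the numbers of Theorem \ref{main} recursively.
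\end{prop}

\begin{proof}
Write $[ijkl]=\calG(ij\mid kl)-\calG(il\mid jk)$. The vanishing of $[1144]$, $[1134]$ and $[1133]$ expresses $\calC_{11}(e^\phi h^2)$, $\calC_{11}(e^\phi h)$ and $\calC_{11}(e^\phi)$ through $\calN$. So we need only find $\calN$.

Let $d\ge2$, and suppose that the lower degrees are known. Take the parts of degree $d$ of $[1122]$ and $[1123]$, and the parts of degree $d+1$ of $[2255]$ and $[2244]-[2235]-[1155]$. The first two do not involve $\calC$. The third has only quadratic terms. So has the fourth, since $\calC_{22}(e^\phi h^2)$ and $\calN_{255}$ cancel in it. We thus have a finite linear system for the numbers $N_d(a,b,c)$. We must show that any solution $D$ of the homogeneous system is zero, where $D$ is a combination of the monomials $\mu$ with $a+b+2c=3d-1$.

The first two equations give
$$
D_{222}=0,\qquad d^2D_5=dD_{24}-(d-2)D_{22}.
$$
So any three derivatives chosen from $\partial_2$ and $\partial_5$ annihilate $D$.

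In the other two equations, $dhD+D_2$ is paired with the part of $V$ of degree $1$, which is $e^{y_1}\bigl(y_2+(\frac12y_2^2+y_5)h\bigr)$. From
$$
[2255]=\int e^{2\phi}\bigl(V_{22}V_{55}-V_{25}^2+2h^2V_{22}V_5-2h^2V_2V_{25}\bigr)
$$
we get $dD_{55}+2y_4D_{255}-2D_{225}=0$, whence $D_{55}=0$. Every monomial of $D$ therefore has $a+c\le2$ and $c\le1$, and so $b\ge3d-4\ge2$.

The last equation has polynomial coefficients, once the common exponential is removed. The operator $\partial_4^2$ acts on $D$ only through $\int e^{2\phi}V_{22}V_{44}$, which contributes $dD_{44}+2y_4D_{244}$. Thus $dD_{44}$ is the only term which lowers the exponent of $y_4$ by two. If $D$ were nonzero, the contribution of its lowest power of $y_4$ could not cancel.
\end{proof}

Degree $d+1$ cannot be avoided here. Let $D$ be the monomial $\mu$ with $(a,b,c)=(0,3d-1,0)$. Add $D$ to $\calN$, and add $(3d-4)D_4/d$, $D_{44}/d$ and $0$ to $\calC(e^\phi)$, $\calC(e^\phi h)$ and $\calC(e^\phi h^2)$ respectively. In degree $d$ this changes the defining expression of $R^{ij}$ by $\partial_i\xi^j+\partial_j\xi^i$, where $\xi^3=2D_4/d$ and the other $\xi^i$ are zero. So it preserves every four-point identity of degree $d$. In particular the final $3\times3$ system in the proof of Theorem 7.2 in the arXiv version of \cite{EK}, stated there to be nonsingular, must be singular; Proposition \ref{determine} shows that the theorem is unaffected. The two-point relation has no such ambiguity, which is why the recursion of \S5 proceeds one degree at a time.

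\end{document}
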